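\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title[The second Robin eigenvalue]{The Freitas--Laugesen conjecture and a sharp threshold for the second Robin eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the ball maximizes the second Robin eigenvalue among convex domains of given volume when the boundary parameter is scaled by the perimeter. This settles a conjecture of Freitas and Laugesen in every dimension. For unscaled parameters and arbitrary Lipschitz domains, we determine the exact range of negative parameters for which the ball is the maximizer in dimensions $n\geq3000$. Both proofs rest on a one-crossing argument of the kind used by Sun, Wang and Wang \cite{SWW} for the Weinstock inequality.
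\end{abstract}

\maketitle

\section{Introduction}

Consider a bounded Lipschitz domain $\Omega\subset\R^n$, $n\geq2$, with boundary $\Sigma$ and outer normal $\nu$. For $\alpha\in\R$, the Robin problem
\[
 -\Delta u=\lambda u\ \text{ in }\Omega,\qquad
 \frac{\partial u}{\partial\nu}+\alpha u=0\ \text{ on }\Sigma
\]
has eigenvalues $\lambda_1(\Omega;\alpha)<\lambda_2(\Omega;\alpha)\leq\cdots\nearrow\infty$. If $u_1>0$ is a first eigenfunction, then
\begin{equation}\label{eq:rayleigh}
 \lambda_2(\Omega;\alpha)=\min\left\{\frac{\int_\Omega|\nabla u|^2+\alpha\int_\Sigma u^2}{\int_\Omega u^2}\ :\ u\in H^1(\Omega)\setminus\{0\},\ \int_\Omega uu_1=0\right\}.
\end{equation}
This eigenvalue increases with $\alpha$. It equals the first nonzero Neumann eigenvalue at $\alpha=0$, and it vanishes at $\alpha=-\sigma_1(\Omega)$, where $\sigma_1$ is the first nonzero Steklov eigenvalue. A survey is given in \cite{BFK}.

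Let $B_R$ be the ball with $|B_R|=|\Omega|$. Freitas and Laugesen \cite{FL21} proved that
\begin{equation}\label{eq:unscaled}
 \lambda_2(\Omega;\alpha)\leq\lambda_2(B_R;\alpha)
\end{equation}
for $-\frac{n+1}{n}\leq\alpha R\leq0$, with equality only for balls. This joins the Szeg\H{o}--Weinberger inequality \cite{Szego,Weinberger} to that of Brock \cite{Brock}. For convex domains, Brock's inequality has a stronger form,
\begin{equation}\label{eq:BFNT}
 |\partial\Omega|\,\sigma_1(\Omega)\leq|\partial B_R|\,\sigma_1(B_R),
\end{equation}
due to Weinstock \cite{Weinstock} in the plane and to Bucur--Ferone--Nitsch--Trombetti \cite{BFNT} in general. Freitas and Laugesen conjectured a Robin inequality that reaches \eqref{eq:BFNT}. With the volume fixed, it reads as follows.

\begin{conjecture}[\cite{FL20}]\label{conj:main}
Let $\Omega\subset\R^n$ be a bounded convex domain with $|\Omega|=|B_R|$. Then for $-1\leq\alpha R\leq0$,
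\begin{equation}\label{eq:scaled}
 \lambda_2\left(\Omega;\alpha\frac{|\partial B_R|}{|\partial\Omega|}\right)\leq\lambda_2(B_R;\alpha).
\end{equation}
\end{conjecture}

For $\alpha\leq0$, the isoperimetric inequality shows that \eqref{eq:scaled} implies \eqref{eq:unscaled}. In the plane, conformal maps give \eqref{eq:scaled} for simply connected domains and $|\alpha R|\leq1$ \cite{FL20}. For $n\geq3$, to our knowledge, only the two endpoints of the conjecture were known. The endpoint \eqref{eq:BFNT} has been extended by inverse mean curvature flow to star-shaped mean convex domains by Kwong and Wei \cite{KW}, and to smooth outward-minimizing domains by Gao, Wei and Zhou \cite{GWZ}. Here $\Omega$ is \emph{outward-minimizing} if no bounded set containing it has smaller perimeter.

Our first result covers this class, and also an interval of positive parameters.

\begin{theorem}\label{thm:main}
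Let $n\geq2$ and let $\Omega\subset\R^n$ be a bounded outward-minimizing Lipschitz domain with $|\Omega|=|B_R|$. Then \eqref{eq:scaled} holds whenever
\[
 -1\leq\alpha R\leq\frac{n-1}{n+3},
\]
and it is strict unless $\Omega$ is a ball.
\end{theorem}

Convex domains are outward-minimizing, so we obtain the conjecture.

\begin{corollary}
Conjecture~\ref{conj:main} is true in every dimension.
\end{corollary}

A second question, raised in \cite[Section~1]{FL21}, is how far below $\alpha R=-\frac{n+1}{n}$ inequality \eqref{eq:unscaled} persists for arbitrary domains. It fails for very negative $\alpha$ \cite[Proposition~4.42]{BFK}, as does its analogue for $\lambda_1$ \cite{FK}; see \cite{Planar} for the planar threshold for $\lambda_1$. Computations of Antunes, Freitas and Krej\v{c}i\v{r}\'{\i}k \cite{AFK} suggest that the ball maximizes $\lambda_2$ until a spherical shell overtakes it.

To state our answer, let
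\[
 G(t)=\sum_{j\geq0}c_jt^{2j+1},\qquad c_0=1,\qquad c_{j+1}=\frac{c_j}{(2j+2)(n+2j+2)},
\]
which is a multiple of $t^{1-n/2}I_{n/2}(t)$. Define $k_n>0$ and $a_n>1$ by
\begin{equation}\label{eq:an}
 G(k_n)G''(k_n)-G'(k_n)^2=\frac{n^2}{n-1},\qquad a_n=\frac{k_nG'(k_n)}{G(k_n)}.
\end{equation}
Lemma~\ref{lem:bessel} shows that $k_n$ exists and is unique, and that
\begin{equation}\label{eq:asymp}
 a_n=\log n-\log\log n+1+o(1)\qquad(n\to\infty).
\end{equation}

\begin{theorem}\label{thm:threshold}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $n\geq3000$ and $-a_n\leq\alpha R\leq0$, then \eqref{eq:unscaled} holds for every bounded Lipschitz domain with $|\Omega|=|B_R|$, and it is strict unless $\Omega$ is a ball.
\item If $n\geq2$ and $\alpha R<-a_n$, then \eqref{eq:unscaled} fails for every spherical shell of volume $|B_R|$ with sufficiently small inner radius.
\end{enumerate}
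\end{theorem}

\begin{remark}
We do not prove (i) for $n<3000$, and we have not optimized this bound. Numerically $a_2\approx3.61$ and $a_3\approx3.39$, which at unit volume correspond to $\alpha\approx-6.40$ and $\alpha\approx-5.47$. The first agrees with the computed transition $-6.4050$ quoted in \cite{FL21}. The second places the transition somewhat before the value $-5.5857$ quoted there.
\end{remark}

\begin{remark}\label{rem:idea}
We take from \cite{SWW} the following way of using mass transplantation. The boundary term is absorbed into a comparison density that depends on the radius $R$. After completing a square, one shows that this density crosses a fixed level only once, without asking it to be monotone. A related partial monotonicity was used by Chasman \cite{Chasman} for free plates. In \cite{SWW} the boundary term is controlled by a curvature flow. We use instead the perimeters of the sets $\Omega\cup B_t$. To reach the exact value $a_n$ we also add a nonradial correction to the trial functions, modeled on the Hashin--Shtrikman bounds \cite{HS,CV}.
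\end{remark}

In Section~\ref{sec:prelim} we gather the facts about the ball and estimate boundary integrals. The comparison densities are studied in Section~\ref{sec:crossing}, and the two theorems are deduced in Section~\ref{sec:proof}. Section~\ref{sec:hyp} carries \eqref{eq:scaled} over to hyperbolic space.

\section{Preliminaries}\label{sec:prelim}

By scaling we take $R=1$, so that $|\Omega|=|B|$ with $B=B_1$. We write $m=n-1$ and $r=|x|$. The open ball $B_t$ is centered at the origin, and $S_t=\partial B_t$.

\begin{proposition}[{\cite[Section~5]{FL21}}]\label{prop:ball}
The eigenvalue $\lambda=\lambda_2(B;\alpha)$ has eigenfunctions $g(r)x_i/r$, where $g(0)=0$, $g'(0)>0$, $g>0$ on $(0,1]$, and
\begin{equation}\label{eq:ode}
 g''+\frac mr g'+\Big(\lambda-\frac m{r^2}\Big)g=0,\qquad g(1)=1,\qquad g'(1)=-\alpha.
\end{equation}
If $\alpha\geq-1$, then $rg'+\alpha g\geq0$ on $(0,1)$ and $\lambda\geq0$, with $\lambda=0$ only for $\alpha=-1$. If $\alpha=-a<-1$, then $\lambda=-k^2$ and $g(r)=G(kr)/G(k)$, where $a=kG'(k)/G(k)$ increases strictly from $1$ to $\infty$ with $k>0$.
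\end{proposition}

On $[0,1]$ put $h=g/r$ and $h_0=h(0)=g'(0)$. Then \eqref{eq:ode} becomes
\begin{equation}\label{eq:h}
 (r^{n+1}h')'=-\lambda r^{n+1}h.
\end{equation}
When $\alpha=-a<-1$, we also set
\begin{equation}\label{eq:tau}
 \tau=\Big(\frac{g'}{g}\Big)'(1)=k^2-a^2-m(a-1),\qquad \xi=\frac{k^2}{n+2},\qquad y=\frac{h'}{rh}.
\end{equation}

\begin{lemma}\label{lem:bessel}
The first equation in \eqref{eq:an} has a unique positive root, and \eqref{eq:asymp} holds. For $a>1$,
\begin{equation}\label{eq:criterion}
 a\leq a_n\quad\Longleftrightarrow\quad\tau\leq\frac{n^2}{m}h_0^2.
\end{equation}
Moreover, $y$ decreases on $[0,1]$ from $\xi$ to $a-1$, and $\tau\leq a-2$. If $n\geq3000$ and $1<a\leq a_n$, then
\begin{equation}\label{eq:sizes}
 \xi<a<\log n,\qquad h_0^2\geq e^{-\xi}>\frac1n.
\end{equation}
\end{lemma}

\begin{proof}
Let $T=GG''-(G')^2$. We have $G''=\sum\gamma_jc_jt^{2j+1}$, where $\gamma_j=\frac{2j+3}{n+2j+2}$ is strictly increasing in $j$. Hence
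\[
 T'=GG'''-G'G''=2\sum_{i<j}(j-i)(\gamma_j-\gamma_i)c_ic_jt^{2i+2j+1},
\]
and $T$ increases strictly from $-1$ to $\infty$. Since $T(k)=\tau/h_0^2$, this gives the existence and uniqueness of $k_n$, as well as \eqref{eq:criterion}.

By \eqref{eq:h}, $h$ is increasing and $ry'+(n+2)y+r^2y^2=k^2$. Thus $y(0)=\xi$, while $y(1)=a-1$ by \eqref{eq:ode}. Differentiating, we find that $v=-ry'$ satisfies
\[
 (r^{n+2}h^2v)'=2r^{n+3}h^2y^2.
\]
It follows that $v\geq0$, so $0<y\leq\xi$, and then that $v\leq2\xi^2r^2/n$. From $g'/g=1/r+ry$ we get $\tau=a-2-v(1)$. Also $\log h_0^{-2}=\int_0^12ry\dd r$. With $\eta=\xi^2/n$, we conclude that
\begin{equation}\label{eq:twosided}
 \xi-\eta\leq a-1\leq\xi,\qquad a-2-2\eta\leq\tau\leq a-2,\qquad e^{a-1}\leq h_0^{-2}\leq e^{\xi}.
\end{equation}

Let $n\geq3000$. For $\xi=\log n-1$ we have $\xi>7$ and $\eta<0.02$, so
\[
 T(k)\geq(\xi-1-3\eta)e^{\xi-\eta}>2n>n^2/m.
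\]
Therefore $a\leq a_n$ implies $\xi<\log n-1$ and $\eta<0.02$, and \eqref{eq:sizes} follows from \eqref{eq:twosided}. Finally, at $a=a_n$ we have $\eta\to0$ as $n\to\infty$. Hence $(a_n-2+o(1))e^{a_n-1+o(1)}=n^2/m$, which gives \eqref{eq:asymp}.
\end{proof}

In Section~\ref{sec:crossing} we extend $g$ to a locally Lipschitz function on $[0,\infty)$ that is positive for $r>0$. Given such an extension, let
\[
 \Phi(x)=g(r)\frac xr,\qquad
 \cE(r)=|\nabla\Phi|^2-\lambda|\Phi|^2=(g')^2+\Big(\frac m{r^2}-\lambda\Big)g^2.
\]
The components of $\Phi$ are eigenfunctions on $B$, so
\begin{equation}\label{eq:E0}
 \int_B\cE=-\alpha|\partial B|.
\end{equation}
For $\beta\in\R$ and $X\in H^1(\Omega;\R^n)$, put
\[
 \cQ_\beta(X)=\int_\Omega\big(|\nabla X|^2-\lambda|X|^2\big)+\beta\int_\Sigma|X|^2.
\]
We use Weinberger's centering argument \cite{Weinberger} in the following form.

\begin{lemma}\label{lem:center}
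Let $X_z\in H^1(\Omega;\R^n)$, $z\in\R^n$, depend continuously on $z$ in $L^2(\Omega)$. Suppose that for large $|z|$ the vector $X_z(x)$ is a positive multiple of $x-z$ for all $x\in\Omega$. If $\lambda_2(\Omega;\beta)\geq\lambda$, then $\cQ_\beta(X_z)\geq0$ for some $z$.
\end{lemma}

\begin{proof}
Let $u_1>0$ be a first eigenfunction for the parameter $\beta$. The continuous field $V(z)=\int_\Omega X_zu_1$ satisfies $V(z)\cdot z<0$ for large $|z|$. By Brouwer's theorem it vanishes at some $z$. Apply \eqref{eq:rayleigh} to the components of $X_z$ and add.
\end{proof}

For a radial function $\Psi$, define
\[
 \cD(\Psi)=\int_\Omega\Psi-\int_B\Psi=\int_{\Omega\setminus B}\Psi-\int_{B\setminus\Omega}\Psi.
\]
Since $|\Omega|=|B|$, adding a constant to $\Psi$ does not change $\cD(\Psi)$. The next lemma bounds boundary integrals by expressions of this type, wherever the origin lies. It involves the function $\kappa(t)=m(1+t^n)^{-1/n}$. From $(1+s)^{-1/n}\geq1-s/n$ we have
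\begin{equation}\label{eq:kappa}
 \kappa(t)\geq m-t^n\quad(t\leq1),\qquad
 \kappa(t)\geq\frac{m-1}{t}\geq m-1-m(t-1)\quad(t\geq1).
\end{equation}

\begin{lemma}\label{lem:boundary}
Let $F$ be nondecreasing and locally Lipschitz on $[0,\infty)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\Omega$ is outward-minimizing, then $\int_\Sigma F-F(1)|\Sigma|\geq\cD(F')$.
\item If $\Omega$ is arbitrary and $F(0)=0$, then $\int_\Sigma F-F(1)|\partial B|\geq\cD(W)$, where
\begin{equation}\label{eq:W}
 W(r)=\begin{cases}
 F'(r)-\kappa(r)\big(F(1)-F(r)\big),&r<1,\\[2pt]
 F'(r)+\int_1^r\kappa F'\dd t,&r>1.
 \end{cases}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P(t)$ be the perimeter of $\Omega\cup B_t$. The boundary of this set lies in $(\Sigma\setminus B_t)\cup(S_t\setminus\Omega)$, so
\begin{equation}\label{eq:union}
 |\Sigma\setminus B_t|\geq P(t)-|S_t\setminus\Omega|.
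\end{equation}
The isoperimetric inequality gives $P(t)\geq I(|\Omega\cup B_t|)$, where $I(V)=n|B|^{1/n}V^{m/n}$. Since $|\Omega\cup B_t|\leq(1+t^n)|B|$, we have $I'(V)\geq\kappa(t)$ for $0<V\leq|\Omega\cup B_t|$. Hence $P(t)\geq|S_t|+\kappa(t)|\Omega\setminus B_t|$, and \eqref{eq:union} yields
\begin{equation}\label{eq:outer}
 |\Sigma\setminus B_t|\geq|S_t\cap\Omega|+\kappa(t)|\Omega\setminus B_t|.
\end{equation}

(a) Here $P(t)\geq|\Sigma|$, so \eqref{eq:union} gives $|\Sigma\cap B_t|\leq|S_t\setminus\Omega|$. Together with \eqref{eq:outer}, this shows that
\begin{align*}
 \int_\Sigma\big(F-F(1)\big)
 &=\int_1^\infty F'(t)|\Sigma\setminus B_t|\dd t-\int_0^1F'(t)|\Sigma\cap B_t|\dd t\\
 &\geq\int_{\Omega\setminus B}F'-\int_{B\setminus\Omega}F'.
\end{align*}

(b) For almost every $t$, the derivative of $t\mapsto I(|\Omega\cup B_t|)$ is at least $\kappa(t)|S_t\setminus\Omega|$. Integrating from $0$ and using \eqref{eq:union}, we obtain
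\begin{equation}\label{eq:inner}
 |\Sigma\setminus B_t|\geq|\partial B|+\int_{B_t\setminus\Omega}\kappa(r)\dd x-|S_t\setminus\Omega|.
\end{equation}
In the identity $\int_\Sigma F=\int_0^\infty F'(t)|\Sigma\setminus B_t|\dd t$, use \eqref{eq:inner} for $t<1$ and \eqref{eq:outer} for $t>1$. Fubini's theorem gives the claim.
\end{proof}

\section{Crossing estimates}\label{sec:crossing}

We first treat the density needed for Theorem~\ref{thm:main}. Let $-1\leq\alpha\leq\frac{m}{m+4}$ and $\beta=\varepsilon\alpha$ with $0<\varepsilon\leq1$. For $r>1$ set
\begin{equation}\label{eq:ext1}
 g(r)=\begin{cases}
 1-\beta(r-1),&\alpha\leq0,\\[2pt]
 \big(1+\frac\beta2(1-r^{-4})\big)^{-1/2},&\alpha>0.
 \end{cases}
\end{equation}
Then $\beta g'\leq0$ for $r>1$. The slope of $g$ may jump at $r=1$, from $-\alpha$ to $-\beta$.

\begin{lemma}\label{lem:crossing1}
Let $\Psi=\cE+\min\{2\beta gg',0\}$ and $L=m-\lambda-\beta^2$. Then $\Psi>L$ on $(0,1)$ and $\Psi<L$ on $(1,\infty)$.
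\end{lemma}

\begin{proof}
Put $\Lambda=\lambda+\beta^2>0$ and $M=\Lambda-m=-L$. The function $x_1$ is orthogonal to the radial first eigenfunction of $B$, so \eqref{eq:rayleigh} gives $\lambda\leq(m+3)(1+\alpha)$. If $\alpha>0$, it follows that $M\leq3+(m+4)\alpha\leq m+3$, and hence
\begin{equation}\label{eq:M}
 \alpha\max\{M,0\}\leq\alpha(m+3)\leq m-\alpha\leq m-\beta.
\end{equation}

Let $r<1$. Since $(g')^2+\min\{2\beta gg',0\}\geq-\beta^2g^2$, we have
\[
 \Psi\geq N:=g^2\Big(\frac m{r^2}-\Lambda\Big),\qquad
 N'=\frac{2g^2}{r^3}\big(p(m-\Lambda r^2)-m\big),\qquad p=\frac{rg'}{g}.
\]
By \eqref{eq:h}, $h$ is nonincreasing. Together with Proposition~\ref{prop:ball}, this gives $-\alpha\leq p\leq1$. Where $p\geq0$, we clearly have $N'<0$. Where $p<0$, we have $\alpha>0$ and $p(m-\Lambda r^2)\leq\alpha\max\{M,0\}<m$, so again $N'<0$. Thus $\Psi(r)>N(1)=L$.

Let $r>1$ and $\alpha\leq0$. Then
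\begin{equation}\label{eq:linear}
 \Psi=\beta^2-2\beta^2g-\lambda g^2+m\frac{g^2}{r^2},\qquad\Psi(1+)=L.
\end{equation}
Here $g$ is nondecreasing, and $g/r$ is nonincreasing because $|\beta|\leq1$. So every term is nonincreasing. The second term decreases strictly if $\beta\neq0$, and the last one does if $\beta=0$. Hence $\Psi<L$.

Finally, let $r>1$ and $\alpha>0$. Set $t=1-r^{-2}$ and $w=1-g^2r^{-5}\in(0,1)$. Then
\[
 g^{-2}-1=\beta\Big(t-\frac{t^2}2\Big),\qquad g'+\beta g=\beta wg,\qquad
 w\leq(1-g^2)+(1-r^{-5})\leq\frac72t.
\]
Using $\Psi=(g'+\beta g)^2-g^2(mt+M)$ and \eqref{eq:M}, we get
\begin{align*}
 \frac{\Psi-L}{g^2}&=\beta^2w^2+\beta M\Big(t-\frac{t^2}2\Big)-mt\\
 &\leq\beta^2w^2-\beta t-\frac{m-\beta}{2}t^2
 \leq w^2\Big(\beta^2-\frac{2(m+6\beta)}{49}\Big).
\end{align*}
The last step uses $t\geq\frac27w\geq\frac27w^2$. Now $m\geq\frac{4\beta}{1-\beta}$, and $\frac4{1-\beta}+\frac{49}2(1-\beta)\geq2\sqrt{98}>\frac{37}2$. These give $m+6\beta>\frac{49}2\beta^2$, so $\Psi<L$.
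\end{proof}

We turn to the density for Theorem~\ref{thm:threshold}. For the rest of this section, $n\geq3000$ and $\alpha=-a$ with $1<a\leq a_n$. We now extend $g$ by
\begin{equation}\label{eq:ext2}
 \frac{g'}{g}=a\max\Big\{1-\frac{r-1}{\delta},\,0\Big\}\quad(r>1),\qquad\delta=\frac{a^2}m.
\end{equation}
Let $F=\zeta g^2$, where $\zeta=0$ on $[0,\frac12]$, $\zeta=1-\frac{16}9(1-r^2)^2$ on $[\frac12,1]$, and $\zeta=1$ on $[1,\infty)$. This $F$ is nondecreasing, with $F(1)=1$. Define $W$ by \eqref{eq:W}.

\begin{lemma}\label{lem:crossing2}
Let $\Psi=\cE-aW$ and $L=\tau+ma$. Then $\Psi>L$ on $(\frac12,1)$, $\Psi<L$ on $(1,\infty)$, and
\begin{equation}\label{eq:core}
 \Psi-L\geq\cE-\tau-ar^n\qquad\text{on }(0,\tfrac12).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:tau}, for all $r>0$,
\begin{equation}\label{eq:square}
 \cE-2agg'-amg^2=(g'-ag)^2+g^2\Big(\frac m{r^2}-m+\tau\Big).
\end{equation}
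For $r<1$, \eqref{eq:kappa} gives
\[
 \Psi-L\geq\cE-aF'-amF-\tau-ar^n(1-F),
\]
which contains \eqref{eq:core}.

Let $\frac12<r<1$ and $t=1-r^2$. As a function of $t$, $\log h^{-2}$ vanishes at $0$ and has the increasing derivative $y\leq\xi$. Hence $h^{-2}$ is convex in $t$, and $h^2\geq e^{-\xi t}\geq e^{-nt/2}\geq r^n$. Moreover,
\[
 F'\leq2gg'+8th^2,\qquad 1-F\leq(1-\zeta)+(1-r^2)+(1-h^2)\leq(3+\xi)t.
\]
Using $F\leq g^2$ and dropping the square in \eqref{eq:square}, we obtain
\begin{equation}\label{eq:middle}
 \Psi-L\geq\big(m-a(11+\xi)\big)th^2-\tau(1-g^2).
\end{equation}
By \eqref{eq:sizes}, $a(11+\xi)<m/2$. This settles the case $\tau\leq0$. If $\tau>0$, convexity on $0\leq t\leq\frac34$ gives
\[
 \tau(1-g^2)=\tau h^2(h^{-2}-1+t)\leq K\,th^2,\qquad K=\frac{4\tau}{3h(1/2)^2}.
\]
If $a\leq5$, then $\tau\leq3$ and $K\leq4e^5<m/2$. If $a\geq5$, then $h(1/2)^2\geq e^{(a-1)/4}h_0^2\geq eh_0^2$, and \eqref{eq:criterion} gives $K\leq\frac{4n^2}{3em}<m/2$. In both cases \eqref{eq:middle} shows that $\Psi>L$.

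For $r>1$ we have $F=g^2$, and \eqref{eq:square} gives
\[
 \Psi-L=(g'-ag)^2-m(1-r^{-2})F+\tau(F-1)+a\int_1^r(m-\kappa)F'\dd t.
\]
Suppose that $s=r-1\leq\delta$. By \eqref{eq:ext2}, $(g'-ag)^2\leq msF$ and $F-1\leq F\log F\leq2asF$. Also $(t-1)F'(t)\leq\frac12a\delta F(r)$ for $1<t<r$, and $m(1-r^{-2})\geq m(2s-3s^2)\geq(2m-3a^2)s$. With \eqref{eq:kappa} and $\tau\leq a$, these bounds yield
\[
 \Psi-L\leq sF\Big(m-(2m-3a^2)+4a^2+\frac{a^4}2\Big)=sF\Big(\frac{a^4}2+7a^2-m\Big).
\]
This is negative, since $a<\log n$ and $n\geq3000$. Finally, $\Psi$ is continuous at $1+\delta$, and it decreases afterwards because $g$ is constant there.
\end{proof}

\begin{remark}
The density in Lemma~\ref{lem:crossing2} increases near the origin, so it is not monotone. At the origin, $\Psi-L=nh_0^2-\tau$. Comparing with \eqref{eq:criterion}, we see that the crossing property fails shortly before $a$ reaches $a_n$. The next lemma supplies the missing factor $n/m$.
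\end{remark}

Write $U=B_{1/2}$ and $E_A(X)=\int_A(|\nabla X|^2+k^2|X|^2)$.

\begin{lemma}\label{lem:corrector}
For every measurable $H\subset U$ there is $\chi\in H^1_0(U;\R^n)$, depending continuously on $\mathbf 1_H\in L^2(U)$, such that
\[
 \Gamma:=E_H(\Phi+\chi)-E_U(\chi)\geq\int_H\big(\tau+ar^n+h_0^2r^2\big).
\]
\end{lemma}

\begin{proof}
Let $J=\int_Hr^2$. By \eqref{eq:sizes}, $ar^n\leq h_0^2r^2$ on $U$, so it is enough to prove
\begin{equation}\label{eq:goal}
 \Gamma\geq\tau|H|+2h_0^2J.
\end{equation}
If $a\leq2$, then $\tau\leq0$ and $\cE\geq mh_0^2$, so $\chi=0$ will do. Assume $a>2$, so that $k^2=(n+2)\xi>n$.

Let $H_0=H\cap B_{1/6}$ and $f=\mathbf 1_{H_0}$, and let $\|\cdot\|$ be the norm of $L^2(U)$. On $H^2_0(U)$ we have $\|\nabla^2\psi\|=\|\Delta\psi\|$. Hence $\Delta H_0^2(U)$ is closed in $L^2(U)$, and its orthogonal complement consists of the harmonic functions. Decompose accordingly, and define $\chi$ by
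\[
 f=\Delta\psi+q,\qquad\psi\in H^2_0(U),\qquad\Delta q=0,\qquad
 \chi=c\nabla\psi,\qquad c=\frac nmh_0\leq2h_0.
\]
The map $\mathbf 1_H\mapsto\chi$ is linear and bounded, and $\|\nabla^2\psi\|^2+\|q\|^2=|H_0|$.

We first estimate $q$ and $\nabla\psi$. Define $s\leq\frac16$ by $|B_s|=|H_0|$. Centered balls minimize $\int r^2$ at given volume, so $J\geq\frac12s^2|H|$. The mean value property gives
\[
 \|q\|^2=\int_{H_0}q\leq|H_0|\,|B_{1/3}|^{-1/2}\|q\|.
\]
Thus $\|q\|\leq(3s)^{n/2}|H|^{1/2}\leq36\cdot2^{-n/2}s^2|H|^{1/2}$, and so
\begin{equation}\label{eq:q}
 \max\Big\{\int_H|q|,\ \|q\|^2\Big\}\leq|H|^{1/2}\|q\|\leq72\cdot2^{-n/2}J\leq\frac{h_0}8J.
\end{equation}
By Hardy's inequality, $\|\nabla\psi\|^2=-\int_U\psi(f-q)\leq\frac2{n-2}\|\nabla\psi\|\,\|r(f-q)\|$. Since $\|r(f-q)\|\leq\frac32J^{1/2}$, we get $c^2\|\nabla\psi\|^2\leq\frac12h_0^2J$. Therefore
\begin{equation}\label{eq:EU}
 E_U(\chi)\leq c^2|H_0|+\tfrac12k^2h_0^2J.
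\end{equation}

Next, $d=\operatorname{div}\Phi=nh+rh'$ satisfies $d'=k^2rh$. Hence $d\geq h_0(n+\frac12k^2r^2)$ and $d+cf\leq d(1)+2\leq2n$ on $U$. It follows that
\[
 |\nabla(\Phi+\chi)|^2\geq\frac{(d+cf-cq)^2}n\geq\frac{(nh_0+cf)^2}n+k^2h_0^2r^2-8h_0|q|.
\]
Integrate over $H$ and use \eqref{eq:q} and \eqref{eq:EU}. Since $2h_0c+c^2/n-c^2=nh_0^2/m$, we find
\[
 \Gamma\geq nh_0^2|H|+\frac nmh_0^2|H_0|+\Big(\frac{k^2}2-1\Big)h_0^2J.
\]
Finally $|H_0|\geq|H|-36J$ and $n+\frac nm=\frac{n^2}m$, so
\[
 \Gamma\geq\frac{n^2}mh_0^2|H|+\Big(\frac{k^2}2-73\Big)h_0^2J.
\]
By \eqref{eq:criterion}, this implies \eqref{eq:goal}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

For Theorems~\ref{thm:main} and~\ref{thm:threshold}(i), we assume that the eigenvalue of $\Omega$ is at least $\lambda=\lambda_2(B;\alpha)$ and show that $\Omega$ is a ball. This proves the inequality together with its equality case.

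\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varepsilon=|\partial B|/|\Sigma|\in(0,1]$ and $\beta=\varepsilon\alpha$, and suppose that $\lambda_2(\Omega;\beta)\geq\lambda$. Extend $g$ by \eqref{eq:ext1} and apply Lemma~\ref{lem:center} to $X_z=\Phi(\cdot-z)$. After translating $\Omega$, we have $\cQ_\beta(\Phi)\geq0$. Since $\beta|\Sigma|=\alpha|\partial B|$, \eqref{eq:E0} gives
\[
 \cQ_\beta(\Phi)=\cD(\cE)+\beta\int_\Sigma(g^2-1).
\]
Define a nondecreasing function $F$ by $F(1)=0$ and $F'=\max\{-2\beta gg',0\}$. Then $\beta(g^2-1)\leq-F$ on $[0,1]$, and equality holds on $[1,\infty)$ because $\beta g'\leq0$ there. With $\Psi$ and $L$ as in Lemma~\ref{lem:crossing1}, Lemma~\ref{lem:boundary}(a) yields
\[
 0\leq\cQ_\beta(\Phi)\leq\cD(\cE-F')=\int_{\Omega\setminus B}(\Psi-L)-\int_{B\setminus\Omega}(\Psi-L).
\]
By Lemma~\ref{lem:crossing1}, the right-hand side is negative unless $|\Omega\,\triangle\,B|=0$. A Lipschitz domain with this property equals $B$.
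\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(i)]
The range $-1\leq\alpha\leq0$ is covered by the theorem of \cite{FL21} quoted at \eqref{eq:unscaled}. Let $\alpha=-a$ with $1<a\leq a_n$, and suppose that $\lambda_2(\Omega;-a)\geq-k^2$. Extend $g$ by \eqref{eq:ext2}, and take $F$, $\Psi$ and $L$ as in Lemma~\ref{lem:crossing2}.

For $z\in\R^n$, let $\chi_z$ be the field that Lemma~\ref{lem:corrector} assigns to $U\setminus(\Omega-z)$, extended by zero. Translations are continuous in $L^2$, so Lemma~\ref{lem:center} applies to $X_z=(\Phi+\chi_z)(\cdot-z)$. After translating $\Omega$, we have $\cQ_{-a}(\Phi+\chi)\geq0$, where $\chi$ corresponds to $H=U\setminus\Omega$.

Since $\Delta\Phi=k^2\Phi$ in $U$, we have $E_U(\Phi+\chi)=E_U(\Phi)+E_U(\chi)$. Hence
\[
 E_\Omega(\Phi+\chi)=E_{\Omega\setminus U}(\Phi)+E_U(\Phi+\chi)-E_H(\Phi+\chi)=\int_\Omega\cE+\int_H\cE-\Gamma.
\]
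On $\Sigma$ we have $|\Phi+\chi|^2\geq F$, because $F=0$ on $\overline U$ and $\chi=0$ outside $\overline U$. By \eqref{eq:E0} and Lemma~\ref{lem:boundary}(b),
\[
 0\leq\cQ_{-a}(\Phi+\chi)\leq\cD(\Psi-L)+\int_H\cE-\Gamma.
\]
Lemma~\ref{lem:corrector} and \eqref{eq:core} give $\int_H\cE-\Gamma\leq\int_H(\Psi-L-h_0^2r^2)$. Consequently
\[
 0\leq\int_{\Omega\setminus B}(\Psi-L)-\int_{B\setminus(\Omega\cup U)}(\Psi-L)-h_0^2\int_Hr^2.
\]
By Lemma~\ref{lem:crossing2}, all three sets of integration must be null, and so $\Omega=B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(ii)]
Let $a>a_n$ and $A=\{\varepsilon<r<\rho\}$, where $\rho^n=1+\varepsilon^n$ and $\varepsilon$ is small. In this proof $g(r)=G(kr)/G(k)$ for all $r>0$. We separate variables on $A$.

A radial function $u$ with $u(\rho)=0$ satisfies
\[
 \varepsilon^mu(\varepsilon)^2\leq\Big(\varepsilon^m\int_\varepsilon^\rho r^{-m}\dd r\Big)\int_\varepsilon^\rho(u')^2r^m\dd r,
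\]
and the factor in parentheses tends to $0$ with $\varepsilon$. So the Robin form is nonnegative on a subspace of codimension one in the radial functions. Hence at most one radial eigenvalue is negative.

For angular degree one, put
\[
 Y=gw,\qquad w(r)=1-C\int_\varepsilon^r\frac{\dd t}{t^mg(t)^2},\qquad
 C=\varepsilon^mg(\varepsilon)\big(g'(\varepsilon)+ag(\varepsilon)\big).
\]
Then $Y$ solves the differential equation in \eqref{eq:ode}, and $Y'(\varepsilon)=-aY(\varepsilon)$. As $\varepsilon\to0$ we have $C\sim h_0^2\varepsilon^n$ and $w(\rho)\to m/n$. Thus $Y>0$ on $[\varepsilon,\rho]$, and by \eqref{eq:criterion},
\[
 b:=\frac{Y'(\rho)}{Y(\rho)}-a=\frac{g'(\rho)}{g(\rho)}-a-\frac{C}{\rho^mg(\rho)^2w(\rho)}
 =\frac{\varepsilon^n}n\Big(\tau-\frac{n^2}mh_0^2+o(1)\Big)>0.
\]
For any nonzero $u\in H^1(\varepsilon,\rho)$, integration by parts gives
\begin{multline*}
 \int_\varepsilon^\rho\Big((u')^2+\Big(\frac m{r^2}+k^2\Big)u^2\Big)r^m\dd r-a\varepsilon^mu(\varepsilon)^2-a\rho^mu(\rho)^2\\
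 =\int_\varepsilon^\rho Y^2\big((u/Y)'\big)^2r^m\dd r+b\rho^mu(\rho)^2>0.
\end{multline*}
So every eigenvalue of angular degree one exceeds $-k^2$, and higher degrees only increase the form. Therefore $\lambda_2(A;-a)>-k^2=\lambda_2(B;-a)$.
\end{proof}

\section{An inequality in hyperbolic space}\label{sec:hyp}

Li, Wang and Wu \cite{LWW} proved \eqref{eq:unscaled} in $\mathbb H^n$ for $-\sigma_1(B_R)\leq\alpha\leq0$. We close with the perimeter-scaled form of their result. At $\alpha=-\sigma_1(B_R)$ it reduces to \eqref{eq:BFNT} in $\mathbb H^n$, and so it contains the hyperbolic Weinstock inequality for convex domains; see \cite{GLW,SWW,GWZ}.

\begin{proposition}
Let $n\geq2$ and let $\Omega\subset\mathbb H^n$ be a bounded outward-minimizing Lipschitz domain with the volume of the geodesic ball $B_R$. Then \eqref{eq:scaled} holds for $-\sigma_1(B_R)\leq\alpha\leq0$, and it is strict unless $\Omega$ is a geodesic ball.
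\end{proposition}

\begin{proof}
Write $S=\sinh r$ and $\beta=\alpha|\partial B_R|/|\Sigma|\in[\alpha,0]$. By \cite{LWW}, the eigenvalue $\lambda=\lambda_2(B_R;\alpha)\geq0$ has eigenfunctions $g(r)\theta_i$ in polar coordinates. Here $g>0$ on $(0,R]$, $g(R)=1$, and
\[
 (S^mg')'=S^m(mS^{-2}-\lambda)g.
\]
The right-hand side changes sign at most once, from positive to negative, and $g'(R)\geq0$. Hence $g'\geq0$. Also $(S^{n+1}(g/S)')'=-(\lambda+n)S^ng<0$, so $g/S$ decreases strictly on $(0,R)$.

For $r>R$ put $g=1-\beta(r-R)$. By \cite[Proposition~2.1 and Lemma~2.3]{SWW}, $\sigma_1(B_R)=\varphi'(R)/\varphi(R)$ for a concave function $\varphi$ with $\varphi(0)=0$. Thus $|\beta|\leq1/R$, so $g/r$ is nonincreasing and $g/S$ decreases strictly for $r>R$ as well. Define
\[
 \Psi=(g'+\beta g)^2+m\frac{g^2}{S^2}-(\lambda+\beta^2)g^2,\qquad L=\frac m{\sinh^2R}-\lambda-\beta^2.
\]
Dropping the square shows that $\Psi>L$ on $(0,R)$. On $(R,\infty)$, $\Psi$ is given by \eqref{eq:linear} with $S$ in place of $r$, and it decreases strictly from $L$.

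Suppose that $\lambda_2(\Omega;\beta)\geq\lambda$. Place the origin at a minimum point of the coercive function
\[
 z\longmapsto\int_\Omega u_1(x)\int_0^{\operatorname{dist}(z,x)}g(t)\dd t\dd x.
\]
Then each $g\theta_i$ is orthogonal to $u_1$. The proof of Lemma~\ref{lem:boundary}(a) needs only $P(t)\geq\max\{|\Sigma|,|S_t|\}$. By the isoperimetric inequality in $\mathbb H^n$, it therefore applies here with $R$ in place of $1$. As in the proof of Theorem~\ref{thm:main}, we obtain $0\leq\int_\Omega\Psi-\int_{B_R}\Psi$, which forces $\Omega=B_R$.
\end{proof}

\end{document}
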